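\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[headings]{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\CC}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\TT}{\mathcal T}
\newcommand{\eps}{\varepsilon}

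\begin{document}

\title{Subproduct systems, global dimension and Koszul duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Habbestad and Neshveyev proved that the Toeplitz algebra of a Temperley--Lieb subproduct system is equivariantly $KK$-equivalent to $\C$. We prove this for all subproduct systems of finite global dimension that satisfy an angle condition, with relations of any number and degree and with any compact quantum group of symmetries. The condition holds if the associated spin chain is gapped. It also holds for quadratic systems whose relation spaces in degree three meet at an angle of at least $\pi/3$, and this bound is optimal. For these quadratic systems finite global dimension is also necessary, and in arbitrary global dimension we prove a Koszul duality theorem for the Toeplitz algebras.
\end{abstract}


\maketitle

\section*{Introduction}

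A homogeneous ideal $I\subset\C\langle X_1,\dots,X_m\rangle$ gives rise to a graded algebra $A$ and to a subproduct system $\HH$ of Hilbert spaces~\cite{SS}. Left multiplication on the Fock space generates the Toeplitz algebra $\TT_\HH$, whose quotient by the compacts is the Cuntz--Pimsner algebra $\OO_\HH$. For $I=0$ the embedding $\C\to\TT_\HH$ is a $KK$-equivalence~\cite{Pi}, and Viselter~\cite{Vi} asked what happens for other ideals.

Arici and Kaad~\cite{AK} proved the equivalence for a family of $SU(2)$-invariant quadratic polynomials. Habbestad and Neshveyev~\cite{HN1,HN2} proved it for all Temperley--Lieb polynomials, equivariantly with respect to their quantum symmetry groups. Their proof uses monoidal equivalence and the Baum--Connes conjecture for the dual of $U_q(2)$. Arici and Ge~\cite{AG} obtained further $K$-theory computations by means of free products, and Bhattacharjee, Giselsson and Neshveyev~\cite{BGN} described the Toeplitz algebras of the $q$-symmetric systems. In the other direction, Arici, Ge and Gerontogiannis~\cite{AGG} showed that the equivalence fails for the Veronese embeddings of~$\mathbb P^1$.

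The Temperley--Lieb systems have global dimension two, while the Veronese examples have infinite global dimension. We show that under one analytic hypothesis this is what decides the matter. Let $f_n$ be the projection of $(\C^m)^{\otimes n}$ onto the $n$th space of $\HH$, and put
$$
\theta_n=\|(f_n\otimes1)(1\otimes f_n)-f_{n+1}\|.
$$
For the symmetric system, $\theta_n=1/n$. We call $\HH$ \emph{tame} if $\theta_n\le1/n$ for all large $n$. Our main result is that \emph{if $\HH$ is tame and has finite global dimension, then $\C\to\TT_\HH$ is a $KK^G$-equivalence for every compact quantum group $G$ acting on $\HH$}. This contains \cite[Theorem~3.1]{HN2}. The proof needs no symmetry and no case of the Baum--Connes conjecture.

\smallskip

The paper is organized as follows. In Section~\ref{sec:angles} we show that quadratic systems with $\theta_2\le1/2$ are tame, and so are gapped systems with relations of any degree (Proposition~\ref{prop:tame}). The first class includes the Temperley--Lieb systems, their Hecke analogues of arbitrary rank, and right-angled Artin monoids. We then prove nuclearity and give a complete set of relations for the Toeplitz algebra of any tame system (Theorem~\ref{thm:nuclear}).

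\smallskip

In Section~\ref{sec:bar} we use Garland's method~\cite{Ga} to estimate the singular values of pieces of the bar complex of $A$ (Proposition~\ref{prop:exact}). At distance $n$ from the left end of a tensor they are at least of order $n^{-1/2}$, whereas the commutators with the creation operators are of order $n^{-1}$.

\smallskip

In Section~\ref{sec:K} this difference in order is turned into the main result (Theorem~\ref{thm:main}). It follows that the $K$-theory of $\OO_\HH$ is determined by the Euler characteristic of $A$ (Corollary~\ref{cor:O}). For tame Koszul systems, which include all quadratic systems with $\theta_2\le1/2$, finite global dimension is also necessary for the equivariant equivalence (Corollary~\ref{cor:iff}).

\smallskip

In Section~\ref{sec:Koszul} we consider quadratic systems with $\theta_2\le1/2$ and drop the assumption on global dimension. We prove that $\TT_\HH\rtimes\T$ is $KK^G$-equivalent to $\TT_{\HH^!}\rtimes\T$, where $\HH^!$ is the Koszul dual system (Theorem~\ref{thm:Koszul}). This is a C$^*$-algebraic counterpart of the duality in~\cite{BGS}. It identifies the obstruction to the $KK^\T$-equivalence of $\C$ and $\TT_\HH$ as the equivariant $K$-theory of $\OO_{\HH^!}$.

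\smallskip

One might hope that finite global dimension alone suffices. In Appendix~\ref{app} we show that it does not, and that the bound $1/2$ is optimal: for every $\theta\in(1/2,1)$ there is a Koszul system of global dimension three with $\theta_2=\theta$ whose Toeplitz algebra is not $KK$-equivalent to $\C$. We do not know whether the eventual bound $\theta_n\le1/n$ can be relaxed, for instance to $\sum_n\theta_n^2<\infty$.

\bigskip

\section{Tame subproduct systems and their Toeplitz algebras}\label{sec:angles}

Let $V=\C^m$, $m\ge1$, with standard basis $(\xi_i)_i$, and let $I\subset T(V)$ be a homogeneous ideal with $I_0=I_1=0$. The associated subproduct system $\HH$ consists of the spaces $H_n=V^{\otimes n}\ominus I_n$, with projections $f_n$. We identify $A=T(V)/I$ with the algebraic direct sum of the $H_n$, so that multiplication is given by the projections $f_{k+l}\colon H_k\otimes H_l\to H_{k+l}$. The Fock space $\F$ is the Hilbert direct sum of the $H_n$. The unital C$^*$-algebra $\TT=\TT_\HH$ is generated by the operators $S_i$ of left multiplication by $\xi_i$. It contains the projection $p_0=1-\sum_iS_iS_i^*$ onto $H_0$, and $\OO_\HH=\TT/\K(\F)$.

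The \emph{global dimension} of $\HH$ is that of $A$, which is the supremum of the $k$ such that $\Tor^A_k(\C,\C)\ne0$. The system is \emph{Koszul} if $\Tor^A_k(\C,\C)$ is concentrated in internal degree $k$ for all $k$. We refer to~\cite{PP} for these notions.

\smallskip

For projections $p,q$ on a finite dimensional Hilbert space, put $\cos(p,q)=\|pq-p\wedge q\|<1$. By decomposing the space into blocks of dimension at most two, one sees that $\cos(1-p,1-q)=\cos(p,q)$, and that for $c\ge0$ we have $\cos(p,q)\le c$ if and only if the nonzero eigenvalues of $p+q$ are at least $1-c$. Furthermore, if $r\le p\wedge q$ is a projection, then $1-\|pq-r\|^2$ is the largest $s\in[0,1]$ such that
\begin{equation}\label{eq:sine}
\|(1-q)\xi\|^2\ge s\|(1-r)\xi\|^2\quad\text{for all}\quad\xi\in\im p.
\end{equation}

The following inequality is due to Kassabov. We include a short proof.

\begin{lemma}[\cite{Ka}]\label{lem:Kassabov}
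If $p_1,p_2,p_3$ are projections and $c_{ij}=\cos(p_i,p_j)$, then
$$
\cos(p_1\wedge p_3,p_2\wedge p_3)\le c:=\frac{c_{12}+c_{13}c_{23}}{(1-c_{13}^2)^{1/2}(1-c_{23}^2)^{1/2}}.
$$
In particular, if $p$ commutes with $r$, then
\begin{equation}\label{eq:Kassabov}
\cos(p\wedge q,r)\le\cos(q,r)\big(1-\cos(p,q)^2\big)^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Passing to complements, we may prove the inequality for joins instead of meets. Put $q_i=p_i\vee p_3-p_3$. Write a given $w\in\im(q_1\vee q_2)$ as $w_1+w_2$, where $w_i=(1-p_3)v_i$, $v_i\in\im p_i$ and $\|v_1\|^2+\|v_2\|^2$ is minimal. Minimality gives $(p_i\wedge p_3)v_i=0$ and $(p_1\wedge p_2)v_1=(p_1\wedge p_2)v_2$. Hence $\|p_3v_i\|\le c_{i3}\|v_i\|$ and $\operatorname{Re}(v_1,v_2)\ge-c_{12}\|v_1\|\,\|v_2\|$. Therefore $\operatorname{Re}(w_1,w_2)\ge-c\|w_1\|\,\|w_2\|$, and so $\|w\|^2\ge(1-c)(\|w_1\|^2+\|w_2\|^2)$. Thus the nonzero eigenvalues of $q_1+q_2$ are at least $1-c$.

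For \eqref{eq:Kassabov}, take $(p_1,p_2,p_3)=(q,r,p)$ and note that $(p\wedge q)r=(p\wedge q)(p\wedge r)$.
\end{proof}

For $\alpha,\beta,\gamma\ge0$, put
$$
\eps(\alpha,\beta,\gamma)=\|(f_{\alpha+\beta}\otimes1^{\otimes\gamma})(1^{\otimes\alpha}\otimes f_{\beta+\gamma})-f_{\alpha+\beta+\gamma}\|,
$$
so that $\theta_n=\eps(1,n-1,1)$.

\begin{definition}
The system $\HH$ is \emph{tame} if there is an integer $b\ge1$ such that $\theta_n\le1/n$ for all $n>b$.
\end{definition}

The letter $b$ will keep this meaning.

\begin{lemma}\label{lem:eps}
If $\HH$ is tame, then
$$
\eps(\alpha,\beta,\gamma)^2\le\frac{\alpha\gamma}{(\alpha+\beta)(\beta+\gamma)}\quad\text{for all}\quad\alpha,\gamma\ge0,\ \beta\ge b.
$$
\end{lemma}

\begin{proof}
We may assume that $\alpha,\gamma\ge1$. Put $s=1-\eps^2$. For $\xi\in H_{\alpha+\beta+1}\otimes V^{\otimes\gamma}$, two applications of \eqref{eq:sine} give
\begin{align*}
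\|(1-1^{\otimes(\alpha+1)}\otimes f_{\beta+\gamma})\xi\|^2&\ge s(\alpha,\beta,\gamma)\|(1-1\otimes f_{\alpha+\beta+\gamma})\xi\|^2\\
&\ge s(\alpha,\beta,\gamma)\,s(1,\alpha+\beta,\gamma)\|(1-f_{\alpha+\beta+\gamma+1})\xi\|^2.
\end{align*}
So $s(\alpha+1,\beta,\gamma)\ge s(\alpha,\beta,\gamma)s(1,\alpha+\beta,\gamma)$, and the mirror image of this inequality holds as well. The function
$$
s_0(\alpha,\beta,\gamma)=\frac{\beta(\alpha+\beta+\gamma)}{(\alpha+\beta)(\beta+\gamma)}
$$
turns both inequalities into equalities, and $s(1,\beta,1)\ge s_0(1,\beta,1)$ by tameness. Induction on $\gamma$ and then on $\alpha$ gives $s\ge s_0$.
\end{proof}

If $I$ is generated in degrees $\le d$, then for $N\ge d$ the space $H_N$ is the kernel of
$$
h_N=\sum_{k=0}^{N-d}1^{\otimes k}\otimes(1-f_d)\otimes1^{\otimes(N-d-k)}.
$$
We call $\HH$ \emph{gapped} if, for some such $d$, the nonzero eigenvalues of $h_N$ are bounded below by a constant $\lambda_0>0$ independent of $N$. If $I$ is generated in degree two, we call $\HH$ \emph{quadratic} and write $e_k$ for $1-f_2$ acting on the factors $k$ and $k+1$. Then $\theta_2=\cos(e_1,e_2)$.

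\begin{proposition}\label{prop:tame}
\textup{(i)} If $\HH$ is quadratic and $\theta_2\le1/2$, then $\HH$ is tame with $b=1$.

\textup{(ii)} If $\HH$ is gapped, then it is tame.
\end{proposition}

\begin{proof}
(i) Put $q_k=1-e_k$ and $\tau_n=\cos(q_1\wedge\dots\wedge q_{n-1},q_n)$. Then $\tau_2\le1/2$, and $\tau_{n+1}\le\frac12(1-\tau_n^2)^{-1/2}$ by \eqref{eq:Kassabov}. Hence $\tau_n^2\le\frac{n-1}{2n}$. Apply Lemma~\ref{lem:Kassabov} to $p_1=q_1\wedge\dots\wedge q_{n-1}$, $p_2=q_{n+1}$ and $p_3=q_2\wedge\dots\wedge q_n$. By induction,
$$
\theta_{n+1}^2\le\frac{\theta_n^2}{1-\theta_n^2}\cdot\frac{\tau_n^2}{1-\tau_n^2}\le\frac1{n^2-1}\cdot\frac{n-1}{n+1}=\frac1{(n+1)^2}.
$$

(ii) Stronger estimates are known for spin chains, see~\cite{KL}, but the following is enough. Let $N=n+1$, $\xi\in H_n\otimes V$ and $\eta\in V\otimes H_n$. The operator $h_N$ maps $H_r\otimes V^{\otimes(N-r)}$ into $H_{r-d}\otimes V^{\otimes(N-r+d)}$, and $h_N\eta=((1-f_d)\otimes1)\eta$. Hence $(h_N^k\xi,\eta)=0$ for $1\le k\le n/d$. It follows that $\theta_n\le\max_{[\lambda_0,N]}|p|$ for every polynomial $p$ of degree $\le n/d$ with $p(0)=1$. Chebyshev polynomials give $\theta_n=O(e^{-\delta\sqrt n})$ for some $\delta>0$.
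\end{proof}

\begin{example}
(1) Assume that a quadratic system satisfies the Hecke relation
$$
e_1e_2e_1-\lambda^{-1}e_1=e_2e_1e_2-\lambda^{-1}e_2,\qquad\lambda\ge4.
$$
This self-adjoint operator is supported under $e_1\wedge e_2$, so $\theta_2\le\lambda^{-1/2}\le1/2$. For the Temperley--Lieb systems of~\cite{HN2} both sides vanish, so $e_1\wedge e_2=0$ and the global dimension is two by Corollary~\ref{cor:Koszul} below. The relations $X_iX_j=qX_jX_i$ ($i<j$, $q>0$) give a $U_q(m)$-equivariant Hecke system of global dimension $m$.

(2) Impose $X_iX_j=X_jX_i$ for the edges $\{i,j\}$ of a graph. The operators $1-2e_1$ and $1-2e_2$ permute the words of length three. On each orbit they either commute or satisfy the braid relation, so $\theta_2\le1/2$. The global dimension is the largest size of a clique.

(3) Let $I$ be generated by $X_1^{d-1}X_2+tQ$, where $Q$ is any polynomial of degree $d$ that is homogeneous and involves neither $X_1^d$ nor $X_1^{d-1}X_2$. Distinct overlapping terms of $h_N$ have products of norm $O(|t|)$, so $h_N^2\ge(1-O(|t|))h_N$, and the system is gapped for small $t$. The leading word has no self-overlaps, so the global dimension is two~\cite{Ani}.
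\end{example}

We end the section by extending the structural results of \cite[Section~2]{HN2}. For related arguments see~\cite{And,BGN}. For words $\mu,\nu$ and a linear map $x\colon V^{\otimes n}\to V^{\otimes k}$, put
$$
\Psi(x)=\sum_{|\mu|=k,\ |\nu|=n}(x\xi_\nu,\xi_\mu)S_\mu S_\nu^*.
$$
This operator acts on $H_N$ as $f_{N-n+k}(x\otimes1)$ if $N\ge n$, and as zero otherwise. Define $c_n\in B(V^{\otimes(n+1)})$ by $c_0=1$ and $c_n=f_{n+1}-(1\otimes f_n)(f_n\otimes1)(1\otimes f_n)$ for $n\ge1$. Then $\|c_n\|=\theta_n^2$ for $n\ge1$.

\begin{theorem}\label{thm:nuclear}
If $\HH$ is tame, then $\TT$ is nuclear and is the closed span of the monomials $S_\mu S_\nu^*$. It is the universal unital C$^*$-algebra with generators $S_1,\dots,S_m$ and relations $\sum_iS_iS_i^*\le1$, $P(S)=0$ for $P\in I$, and
\begin{equation}\label{eq:Wick}
S_i^*S_j=\sum_{n=0}^\infty\ \sum_{|\mu|=|\nu|=n}(c_n\xi_{j\nu},\xi_{i\mu})S_\mu S_\nu^*.
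\end{equation}
\end{theorem}

\begin{proof}
The closed span $E$ of the monomials contains the elements $S_\mu p_0S_\nu^*$, hence $\K(\F)$. Let $|\mu|=r\ge1$, $N\ge n\ge b$, and let $\zeta\in H_N$ be a unit vector. By Lemma~\ref{lem:eps}, $S_\mu\zeta$ differs from $(f_{r+n}\otimes1)(\xi_\mu\otimes\zeta)$ by at most $(r/n)^{1/2}$. So, up to a finite rank operator, $S_i^*S_\mu$ is within $(r/n)^{1/2}$ of $\Psi(x)$, where $x=(\xi_i^*\otimes1)f_{r+n}(\xi_\mu\otimes1^{\otimes n})$. Thus $S_i^*S_\mu\in E$. It follows that $S_i^*E\subset E$ and $E=\TT$.

In particular, the gauge-invariant subalgebra $\TT^\T$ is the closed span of the $\Psi(x)$ with $x\in B(V^{\otimes n})$. Consider the compression $\TT^\T\to\bigoplus_{n\le N}B(H_n)$ and the map $(x_n)_n\mapsto\sum_{n<N}x_n+\Psi(x_N)$ in the opposite direction. Both are unital and completely positive, and their composition fixes $\Psi(B(V^{\otimes n}))$ pointwise for $n\le N$. Hence $\TT^\T$ is nuclear, and so is $\TT$ by \cite[Theorem~4.5.2]{BO}.

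The series \eqref{eq:Wick} converges absolutely for any row contraction. The matrix $(S_i^*S_j)_{i,j}$ acts on $V\otimes H_N$ as $f_{N+1}$, and the compressions of $c_n\otimes1$, $0\le n\le N$, to this space telescope to $f_{N+1}$. So \eqref{eq:Wick} holds. If $T_1,\dots,T_m$ satisfy the first two relations, the Poisson transform~\cite{Po,SS} gives a unital completely positive map on $E=\TT$ with $S_\mu S_\nu^*\mapsto T_\mu T_\nu^*$. If they also satisfy \eqref{eq:Wick}, then the $S_i$ lie in its multiplicative domain.
\end{proof}

\bigskip

\section{Estimates for bar complexes}\label{sec:bar}

In this section $\HH$ is tame, and intervals consist of integers. For $a\le z$ and $\Sigma=\{x_1<\dots<x_k\}\subset[a,z]$, put
$$
H^{a,z}_\Sigma=H_{x_1-a}\otimes H_{x_2-x_1}\otimes\dots\otimes H_{z-x_k}\subset V^{\otimes(z-a)},
$$
and let $P_\Sigma$ be the projection onto this space. Thus $H^{a,z}_\emptyset=H_{z-a}$. If $\Sigma\not\subset[a,z]$, put $H_\Sigma^{a,z}=0$. For a finite set $W\subset\Z$, consider the complex
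$$
C^{a,z}(W)=\bigoplus_{\Sigma\subset W}H^{a,z}_\Sigma,\qquad\partial|_{H_\Sigma^{a,z}}=\sum_{j=1}^k(-1)^{j-1}P_{\Sigma\setminus\{x_j\}},
$$
graded by $|\Sigma|$. Its face maps are multiplications in $A$, and their adjoints are inclusions. For $r\ge1$, the complex $C^{0,r}([1,r-1])$ is the part of internal degree $r$ of the normalized bar complex, and its homology in degree $k$ is $\Tor^A_{k+1}(\C,\C)_r$.

If $W$ and $T$ are disjoint subsets of $[a+1,z-1]$, we write $C^{a,z}(W;T)$ for the complex $\bigoplus_{\Sigma\subset W}H^{a,z}_{\Sigma\cup T}$ whose differential removes only points of $W$. It is again graded by $|\Sigma|$.

The next lemma is a quantitative vanishing theorem in the style of Garland~\cite{Ga}; compare also~\cite{Ka,GRO}.

\begin{lemma}\label{lem:Garland}
Assume that distinct points of $W$ are at distance at least $b$ from each other, and that every point of $W$ is at distance at most $\delta$ from $\bar T=T\cup\{a,z\}$. Then the Laplacian $\Delta=\partial\partial^*+\partial^*\partial$ of $C^{a,z}(W;T)$ satisfies
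$$
\Delta\ge\frac1{2\delta|W|}\quad\text{in all degrees}\quad k<|W|.
$$
\end{lemma}

\begin{proof}
Put $h=|W|-k\ge1$. The diagonal blocks of $\partial\partial^*$ equal $h$, and those of $\partial^*\partial$ are positive. So it suffices to bound the norm of the off-diagonal part of $\Delta$ by $h-(2\delta|W|)^{-1}$.

An off-diagonal block $\Delta_{\Sigma'\Sigma}$ vanishes unless $\Sigma=U\cup\{x\}$ and $\Sigma'=U\cup\{y\}$, and then it is the restriction of $\pm(P_{\Sigma'\cup T}-P_{U\cup T})$. It vanishes also if a point of $U\cup T$ separates $x$ from $y$. Given $\Sigma$ and $y\in W\setminus\Sigma$, we therefore only need to consider $x=y_\pm$, where $y_-<y<y_+$ are the neighbours of $y$ in $\Sigma\cup\bar T$. Put
$$
\beta=y-y_-,\quad\gamma=y_+-y,\quad p_-=\frac\gamma{\beta+\gamma},\quad p_+=\frac\beta{\beta+\gamma},
$$
so that $y=p_-y_-+p_+y_+$. Let $w(\Sigma)$ be the square root of the product of the lengths of the intervals into which $\Sigma\cup T$ divides $[a,z]$. Suppose that $x=y_-\in\Sigma$, and let $\alpha$ be the length of the interval ending at $x$. By Lemma~\ref{lem:eps},
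\begin{equation}\label{eq:weights}
\|\Delta_{\Sigma'\Sigma}\|\frac{w(\Sigma')}{w(\Sigma)}\le\Big(\frac{\alpha\gamma}{(\alpha+\beta)(\beta+\gamma)}\cdot\frac{(\alpha+\beta)\gamma}{\alpha(\beta+\gamma)}\Big)^{1/2}=p_-.
\end{equation}
For $x=y_+\in\Sigma$ we get the bound $p_+$ in the same way.

For $u\in W$, let $t_u$ be the tent function that equals $1$ at $u$, decreases linearly to $0$ at the two neighbours of $u$ in $\bar T$, and vanishes beyond them. The function $\psi=\sum_{u\in W}t_u$ is nonnegative, and $1\le\psi\le|W|$ on $W$. Every $t_u$ is concave on $[y_-,y_+]$. Keeping only the contribution of $t_y$, we get
$$
\psi(y)-p_-\psi(y_-)-p_+\psi(y_+)\ge\frac{\beta\gamma}{(\beta+\gamma)\delta}\ge\frac1{2\delta}.
$$
Put $\phi(\Sigma)=\sum_{y\in W\setminus\Sigma}\psi(y)$, so that $0<\phi(\Sigma)\le h|W|$. Then \eqref{eq:weights} gives
\begin{align*}
\sum_{\Sigma'\ne\Sigma}\|\Delta_{\Sigma'\Sigma}\|\,w(\Sigma')\phi(\Sigma')&\le w(\Sigma)\sum_{y\in W\setminus\Sigma}\ \sum_\pm p_\pm\big(\phi(\Sigma)-\psi(y)+\psi(y_\pm)\big)\\
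&\le w(\Sigma)\,h\Big(\phi(\Sigma)-\frac1{2\delta}\Big)\le\Big(h-\frac1{2\delta|W|}\Big)w(\Sigma)\phi(\Sigma).
\end{align*}
In the first line we added the nonnegative terms with $y_\pm\in\bar T$. The Schur test finishes the proof.
\end{proof}

For a quadratic system, put $\Lambda_0=\C$, $\Lambda_1=V$ and $\Lambda_k=\im(e_1\wedge\dots\wedge e_{k-1})\subset V^{\otimes k}$. Taking $W=[a+1,z-1]$ and $T=\emptyset$, we get the following by-product, which is close to the decomposition theorem of~\cite{GRO}.

\begin{corollary}\label{cor:Koszul}
A quadratic system with $\theta_2\le1/2$ is Koszul, and $\Tor^A_k(\C,\C)\cong\Lambda_k$.
\end{corollary}

We say that a complex of Hilbert spaces is \emph{$M$-exact in degree $k$} if every $k$-cycle $\xi$ equals $\partial\eta$ for some $\eta$ with $\|\eta\|\le M\|\xi\|$. It is \emph{$M$-exact} if this holds for all $k$. The nonzero singular values of $\partial$ are then at least $M^{-1}$. The usual diagram chase shows that if a subcomplex and the corresponding quotient are $M'$-exact and $M''$-exact in degree $k$, then the whole complex is $M$-exact in degree $k$ with
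\begin{equation}\label{eq:ext}
M=M''+M'(1+\|\partial\|M'').
\end{equation}

\begin{proposition}\label{prop:exact}
Assume that $\HH$ is tame and has global dimension $g<\infty$. For every $\ell\ge(g+1)b$ there is a constant $M$ such that, whenever $W=[c,c+\ell]$ meets $[a,z]$, the complex $C^{a,z}(W)$ is $M\big(1+\min\{|c-a|,|z-c|\}\big)^{1/2}$-exact.
\end{proposition}

\begin{proof}
If $a\in W$ or $z\in W$, then the complex is the cone of an identity map, so it is $1$-exact. Assume therefore that $W\subset[a+1,z-1]$. We use two filtrations, each with at most $\ell+2$ steps. Note that $\|\partial\|\le\ell+1$.

For the degrees $k\ge g+2$, filter by $r=\max\Sigma-\min\Sigma$, with $\Sigma=\emptyset$ at the bottom. The subquotients with $|\Sigma|\le1$ vanish in these degrees. The others are direct sums of the complexes $H_{x-a}\otimes C^{0,r}([1,r-1])\otimes H_{z-x-r}$, shifted by two. They are exact in degree $k$ because $\Tor^A_{k-1}(\C,\C)=0$. The constants are uniform, since $r\le\ell$. By \eqref{eq:ext}, $C^{a,z}(W)$ is $O(1)$-exact in degree $k$.

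For the degrees $k\le g+1$, put $W_0=\{c,c+b,\dots,c+(g+1)b\}$ and filter by $|\Sigma\setminus W_0|$. Up to signs, the subquotients are direct sums of the complexes $C^{a,z}(W_0;T)$, $T\subset W\setminus W_0$, shifted by $|T|$. Since $k<|W_0|$, Lemma~\ref{lem:Garland} applies. We can take $\delta=\ell$ if $T\ne\emptyset$, and $\delta=\ell+\min\{c-a,z-c\}$ if $T=\emptyset$. So only one subquotient has an unbounded constant, and \eqref{eq:ext} gives the result.
\end{proof}

In particular, $\Tor^A_*(\C,\C)$ vanishes in internal degrees greater than $(g+1)b+1$. Therefore the Euler characteristic
$$
\chi(A)=\sum_k(-1)^k\dim\Tor^A_k(\C,\C)
$$
is well defined.

\bigskip

\section{K-theory of \texorpdfstring{$\TT_\HH$ and $\OO_\HH$}{T and O}}\label{sec:K}

Let $G$ be a compact quantum group with separable $C(G)$. An action of $G$ on $\HH$ is a unitary representation on $V$ whose tensor powers leave the spaces $H_n$ invariant. Conjugation by the resulting representation on $\F$ defines a right action of $G$ on $\TT$, see \cite[Section~2]{HN1}. It commutes with the gauge action of $\T$. For the theory $KK^G$ we refer to~\cite{BS,NV}. We can now state the main result.

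\begin{theorem}\label{thm:main}
Let $\HH$ be a tame subproduct system of finite global dimension, with an action of $G$. Then the embedding $i\colon\C\to\TT_\HH$ is a $KK^G$-equivalence.
\end{theorem}

We first pass to the crossed product $B=\TT\rtimes\T$ by the gauge action. Let $j=i\rtimes\T\colon c_0(\Z)\to B$. The following is a form of the Pimsner--Voiculescu argument.

\begin{lemma}\label{lem:PV}
If $j$ is a $KK^G$-equivalence, then so is $i$.
\end{lemma}

\begin{proof}
Let $D$ be the mapping cone of $i$. The functor $E\mapsto(D\otimes E)\rtimes\T$ from separable $\T$-C$^*$-algebras to $KK^G$ is homotopy invariant, stable and split exact, so it factors through $KK^\T$ by~\cite{Th}. It sends $\C$ to the mapping cone of $j$, which is zero in $KK^G$. The classical Toeplitz extension of $C(\T)$ is equivariantly semisplit, and its first two terms are $KK^\T$-equivalent to $\C$. Hence $(D\otimes C(\T))\rtimes\T\cong D\otimes\K$ is zero in $KK^G$.
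\end{proof}

We realize $B$ as the closed span in $\K(\ell^2(\Z))\otimes\TT$ of the elements $m_{xy}\otimes S$, where $m_{xy}$ are the matrix units and $S$ has degree $y-x$. It is generated by
$$
1_a=m_{aa}\otimes1=j(\delta_a)\quad\text{and}\quad S_{i,a}=m_{a-1,a}\otimes S_i.
$$
For $z\in\Z$, the algebra $B$ acts on $\F_z=\bigoplus_{a\le z}H_{z-a}$, with $1_a$ projecting onto $H_{z-a}$. Together these representations are faithful. If $E$ is a Hilbert $B$-module with a left action of $B$, we call $1_aE\otimes_B\F_z$ its \emph{fibre} at $(a,z)$. Norms and spectral gaps can be estimated fibrewise.

We have $\K(\F)\rtimes\T=c_0\text{-}\bigoplus_z\K(\F_z)$. The ideal $B_{<c}=c_0\text{-}\bigoplus_{z<c}\K(\F_z)$ is a direct summand of $B$, since the projection onto $\bigoplus_{n<c-a}H_n$ lies in $\TT$ for every $a$. We denote the complementary summand by $B_{\ge c}$.

Put $\E_\emptyset=B$, and for $\Sigma=\{x_1<\dots<x_k\}\ne\emptyset$ put
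$$
\E_\Sigma=\F_{x_1}\otimes H_{x_2-x_1}\otimes\dots\otimes H_{x_k-x_{k-1}}\otimes1_{x_k}B.
$$
These are $G$-equivariant Hilbert $B$-modules with fibres $H^{a,z}_\Sigma$. The algebra $B$ acts on the first factor, by compact operators. The face maps of Section~\ref{sec:bar} are the fibres of adjointable maps $\E_\Sigma\to\E_{\Sigma\setminus\{x\}}$, obtained from the multiplications $H_k\otimes H_l\to H_{k+l}$ and $H_k\otimes\TT\to\TT$. These maps are $G$-equivariant. Hence so are all the operators constructed from them below, and we will not mention this again.

The face maps commute with $S_{i,a}$ by associativity. So do their adjoints, except for the face at~$x_1$. For that one, put $n=x_1-a$ and $r=x_2-x_1$, with $x_2=z$ if $k=1$. If $n\ge b$, then on the fibre at $(a,z)$ the norm of the commutator is at most
\begin{equation}\label{eq:comm}
\eps(1,n,r)\le\min\{r^{1/2}n^{-1},\,n^{-1/2}\}.
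\end{equation}

To pass from differentials to their phases we use the following standard estimate. Our convention is $\sgn(0)=0$.

\begin{lemma}\label{lem:phase}
There is a constant $C$ such that, if $D$ and $D'$ are bounded self-adjoint operators with no nonzero spectrum in $(-\sigma,\sigma)$, then for every bounded operator $L$,
$$
\|\sgn(D')L-L\sgn(D)\|\le C\sigma^{-1}\|D'L-LD\|.
$$
\end{lemma}

\begin{proof}
We have $\sgn(D)=\psi(D/\sigma)$ for a fixed odd smooth function $\psi$ whose derivative has compact support. Now use the Fourier transform of $\psi'$ and the inequality $\|e^{itD'}L-Le^{itD}\|\le|t|\,\|D'L-LD\|$.
\end{proof}

For a complex with differentials $\partial_k$ we have $\sgn(\partial+\partial^*)=\sum_k\sgn(\partial_k+\partial_k^*)$, so the lemma can be applied to each $\partial_k$ separately.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g$ be the global dimension, and put $\ell=(g+1)b$. By Lemma~\ref{lem:PV} it suffices to show that $j$ has an inverse on each side.

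\smallskip

\emph{Step 1.} For $y\in\Z$, consider the complex of Hilbert spaces
$$
K_y=\bigoplus_{a\le y}C^{a,y}([y-\ell-1,y-1]),\qquad F_y=\sgn(\partial+\partial^*).
$$
The summand with $a=y$ is $\C$ in degree zero. The other summands are $O(1)$-exact by Proposition~\ref{prop:exact}. By \eqref{eq:comm} and Lemma~\ref{lem:phase}, $\|[F_y,S_{i,a}]\|\to0$ as $y-a\to\infty$. Hence $\bigoplus_y(K_y,F_y)$ is a Kasparov $B$-$c_0(\Z)$-module. Its restriction along $j$ is the sum of the identity bimodule and a degenerate module. So $j$ is a split monomorphism in $KK^G$.

\smallskip

\emph{Step 2.} Let $J\subset KK^G(B,B)$ be the image of $KK^G(B,c_0(\Z))$ under $j_*$. It remains to prove that $1_B\in J$. Note that $J$ contains the class of every Kasparov module of the form $\bigoplus_xN_x\otimes1_xB$ in which both $B$ and the operator act only on the Hilbert spaces $N_x$.

For $c\in\Z$, let $\CC_c$ be the complex $\bigoplus_{\Sigma\subset[c,c+\ell]}\E_\Sigma$ with $\E_\emptyset$ replaced by $B_{\ge c}$. Define $\CC'_c$ in the same way, again with $B_{\ge c}$ but with the interval $[c,c+\ell+1]$. Both $\CC_c$ and $\CC_{c+1}$ are subcomplexes of $\CC'_c$, and both are orthogonal summands as bimodules. We describe the quotients.

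The quotient $\RR_c=\CC'_c/\CC_c$ consists of the terms with $y\in\Sigma$, where $y=c+\ell+1$. Thus $\RR_c=K_y\otimes1_yB$.

The quotient $\LL_c=\CC'_c/\CC_{c+1}$ consists of $\K(\F_c)$ and the terms with $c\in\Sigma$. Its fibres vanish unless $a\le c\le z$. For $z=c$ the fibre is the identity map $H_{c-a}\to H_{c-a}$. For $z>c$ it is, up to a shift and a sign,
$$
H_{c-a}\otimes C^{c,z}([c+1,c+\ell+1]).
$$
So the differential of $\LL_c$ commutes with the left action of $B$, and the fibres are $O(1)$-exact by Proposition~\ref{prop:exact}. Hence $(\LL_c,\sgn(\partial+\partial^*))$ is a degenerate Kasparov module.

\smallskip

\emph{Step 3.} Take either of the decompositions $\CC'_c=\CC_c\oplus\RR_c$ and $\CC'_c=\CC_{c+1}\oplus\LL_c$. Multiply the off-diagonal part of $\partial$ by $s\in[0,1]$ to get a differential $\partial^{(s)}$. On $\bigoplus_{c\ge0}\CC'_c$, graded by the parity of $|\Sigma|$, put
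$$
F^{(s)}=\bigoplus_{c\ge0}\phi\big((c+1)(\partial^{(s)}+\partial^{(s)*})\big),\qquad\phi(t)=\max\{-1,\min\{t,1\}\}.
$$
We claim that this is a homotopy of Kasparov modules. Each summand is norm continuous in $s$, and $B$ acts on each summand by compact operators. So we may fix $a$ and let $c\to\infty$. The following estimates are uniform in $s$ and $z$.

By Proposition~\ref{prop:exact} and \eqref{eq:ext}, the fibres of $(\CC'_c,\partial^{(s)})$ are $O(c^{1/2})$-exact. Hence for large $c$ the operator $F^{(s)}$ acts on them as the symmetry $\sgn(\partial^{(s)}+\partial^{(s)*})$.

For $k\ge2$, the nonzero singular values of $\partial^{(s)}_k$ are bounded below by a constant times $c^{-1/2}$. The commutator of $\partial_k^{(s)*}$ with $S_{i,a}$ is $O(c^{-1})$, because $r\le\ell+1$ in \eqref{eq:comm}.

For $k=1$, \eqref{eq:comm} only gives $O(c^{-1/2})$. However, $\partial_1^{(s)}\partial_1^{(s)*}\ge1$, since on every fibre at least one of the coisometries $H^{a,z}_{\{x\}}\to H^{a,z}_\emptyset$ has not been rescaled.

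In both cases Lemma~\ref{lem:phase} shows that the commutator of $S_{i,a}$ with the phase is $O(c^{-1/2})$. This proves the claim.

\smallskip

\emph{Step 4.} The two homotopies agree at $s=1$. Evaluating them at $s=0$, we obtain
$$
\Big[\bigoplus_{c\ge0}\CC_c\Big]+\Big[\bigoplus_{c\ge0}\RR_c\Big]=\Big[\bigoplus_{c\ge1}\CC_c\Big]+\Big[\bigoplus_{c\ge0}\LL_c\Big].
$$
On the right hand side we may adjust the factor $c+1$, and on $\LL_c$ we may replace the operator by $\sgn(\partial+\partial^*)$. Indeed, for each $a$ this changes only finitely many summands. The last class is therefore zero, and $[\CC_0]=-[\bigoplus_{c\ge0}\RR_c]\in J$.

Since $B$ acts on $\CC_0$ by compact operators, we have
$$
[\CC_0]=[B_{\ge0}]+\sum_{\emptyset\ne\Sigma\subset[0,\ell]}(-1)^{|\Sigma|}[\E_\Sigma].
$$
Thus $[B_{\ge0}]\in J$. The algebra $B$ also acts by compact operators on the degenerate module $\bigoplus_{c<0}\LL_c$, because $1_a\LL_c=0$ for $c<a$. Replacing the operator on this module by zero, we see in the same way that $[B_{<0}]\in J$. Hence $1_B=[B_{\ge0}]+[B_{<0}]\in J$.
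\end{proof}

The inverse of $i$ is explicit. As a graded Hilbert space, $K_0=\F\otimes L$, where $L$ is the part of the normalized bar complex in internal degrees $0,\dots,\ell+1$. By Step~1, the Hilbert space $K_0$ with the operator $F_0$ is an equivariant Fredholm module over $\TT$, and its product with $[i]$ is $1$. So it represents $[i]^{-1}$. It takes the place of the quasi-homomorphisms used in~\cite{AK,HN2}.

\begin{corollary}\label{cor:O}
If $\HH$ is tame and has finite global dimension, then
$$
K_0(\OO_\HH)\cong\Z/\chi(A)\Z,\qquad K_1(\OO_\HH)\cong\begin{cases}\Z,&\text{if }\chi(A)=0,\\0,&\text{otherwise}.\end{cases}
$$
\end{corollary}

\begin{proof}
The pairing of the above Fredholm module with $[p_0]$ is the Euler characteristic of $L$, which is $\chi(A)$. So $[p_0]=\chi(A)[1]$ in $K_0(\TT)=\Z[1]$. Now apply the six-term exact sequence.
\end{proof}

\begin{corollary}\label{cor:iff}
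Let $\HH$ be tame and Koszul, for example quadratic with $\theta_2\le1/2$. Then the following conditions are equivalent:
\begin{enumerate}
\item $\HH$ has finite global dimension, that is, $\Lambda_k=0$ for some $k$;
\item $\C\to\TT_\HH$ is a $KK^G$-equivalence for every $G$ acting on $\HH$;
\item $\C\to\TT_\HH$ is a $KK^\T$-equivalence for the gauge action.
\end{enumerate}
\end{corollary}

\begin{proof}
Only $(3)\Rightarrow(1)$ remains to be proved. Let $U$ be a finite dimensional representation of $\T$. To an invariant projection $p\in B(U)\otimes\TT$ assign the graded dimension of $p(U\otimes\F)$. This defines an $R(\T)$-linear map $K^\T_0(\TT)\to\Z((t))$. It sends $[p_0]$ to $1$ and $[1]$ to the Hilbert series $h_A(t)$. So (3) implies that $1/h_A(t)$ is a Laurent polynomial. For a Koszul algebra, $1/h_A(t)=\sum_k(-t)^k\dim\Lambda_k$.
\end{proof}

\bigskip

\section{Koszul duality}\label{sec:Koszul}

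In this section $\HH$ is a quadratic system with $\theta_2\le1/2$, of arbitrary global dimension, with an action of $G$. The spaces $\Lambda_k$ form the \emph{Koszul dual} system $\HH^!$, which is obtained by replacing $f_2$ with $1-f_2$. It has the same value of $\theta_2$ and carries an action of $G$, and $(\HH^!)^!=\HH$. We keep the notation of Section~\ref{sec:K} and mark the objects associated with $\HH^!$ by an exclamation sign.

Define $v\colon c_0(\Z)\to B^!$ by $v(\delta_a)=m_{aa}\otimes p_0$. Let $\sigma\in KK^G(c_0(\Z),c_0(\Z))$ be the class equal to $(-1)^a$ on $\C\delta_a$.

\begin{theorem}\label{thm:Koszul}
There is an invertible class $\kappa\in KK^G(\TT_\HH\rtimes\T,\TT_{\HH^!}\rtimes\T)$ such that $[j]\otimes\kappa=\sigma\otimes[v]$. In particular, $K_1^\T(\TT_\HH)\cong K_1^\T(\OO_{\HH^!})$, and there is an exact sequence of abelian groups
$$
0\to R(\T)\xrightarrow{i_*}K_0^\T(\TT_\HH)\to K_0^\T(\OO_{\HH^!})\to0.
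$$
\end{theorem}

The class $\kappa$ comes from the Koszul complex, for which we need one more estimate. For $l\ge0$, put $Z_{0,l}=H_l$ and
$$
Z_{k,l}=\ker\big(1\otimes f_{l+1}\colon\Lambda_k\otimes H_l\to\Lambda_{k-1}\otimes H_{l+1}\big),\quad k\ge1.
$$
Let $(N_k)_k$ be either $(\Lambda_k)_k$ or $(Z_{k,l})_k$ for a fixed $l$. Then $N_1\subset V\otimes N_0$, and $N_{k+1}=(V\otimes N_k)\cap\im e_1$ for $k\ge1$. We get a complex with differential
$$
d=f_{n+1}\otimes1\colon H_n\otimes N_k\to H_{n+1}\otimes N_{k-1}.
$$

\begin{lemma}\label{lem:Bochner}
For $k\ge1$, we have $dd^*+d^*d\ge(2n+2)^{-1}$ on $H_n\otimes N_k$.
\end{lemma}

\begin{proof}
Let $r_k$ be the projection onto $N_k$. We claim that $\cos(e_1,1\otimes r_k)^2\le1/2$ for $k\ge1$. For $N_1=V$ the cosine is zero. For $N_1=Z_{1,l}$ we have $1\otimes r_1=(1^{\otimes2}\otimes f_l)(1-1\otimes f_{l+1})$, and the first factor commutes with the second and with $e_1$. So the cosine is at most $\eps(1,1,l)\le2^{-1/2}$. The induction step is \eqref{eq:Kassabov}.

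For $n=0$ the map $d$ is isometric. For $n\ge1$ and a unit vector $\xi\in H_n\otimes N_k$, we apply \eqref{eq:sine}, first with $\eps(n-1,1,1)^2\le\frac{n-1}{2n}$ and then with the claim. This gives
$$
\|e_n\xi\|^2\ge\frac{n+1}{2n}\big(1-\|d\xi\|^2\big),\qquad\|(1-e_n)\xi\|^2\ge\frac12\big(1-\|d^*\xi\|^2\big).
$$
Adding the two inequalities, we get $\|d\xi\|^2+\|d^*\xi\|^2\ge1/(2n)$.
\end{proof}

Thus $d+d^*$ can have a kernel only for $k=0$. For $N=\Lambda$ the kernel is $H_0\otimes\Lambda_0$. For $N=Z_{\bullet,l}$ it is the sum of the spaces $H_{n+l}\subset H_n\otimes H_l$. The map $d$ on $H_n\otimes N_k$ commutes with $S_i$, and its adjoint does so up to an error $\theta_{n+1}\le1/(n+1)$. By Lemmas~\ref{lem:phase} and~\ref{lem:Bochner},
\begin{equation}\label{eq:Koszul-comm}
\big\|[\sgn(d+d^*),S_i]|_{H_n\otimes N_k}\big\|=O(n^{-1/2})\quad\text{uniformly in }k\text{ and }l.
\end{equation}

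Consider the Hilbert $B^!$-module $\bigoplus_x\F_x\otimes1_xB^!$, graded by the parity of $x$. Its fibres are $\bigoplus_xH_{x-a}\otimes\Lambda_{z-x}$, and $d$ is implemented by $\sum_iR_i\otimes(S^!_{i,x+1})^*$, where $R_i$ is right multiplication by $\xi_i$. By Lemma~\ref{lem:Bochner}, the phase of $d$ is adjointable for each $a$ and $x$. We therefore get an operator $\sgn(d+d^*)$, and by \eqref{eq:Koszul-comm} it defines a class
$$
\kappa\in KK^G(B,B^!).
$$
This operator commutes with $j(c_0(\Z))$, and its kernel is the part with $a=x=z$. Hence $[j]\otimes\kappa=\sigma\otimes[v]$. In the same way we get $\kappa^!\in KK^G(B^!,B)$.

\smallskip

The product $\kappa\otimes\kappa^!$ is carried by the module
$$
\E=\bigoplus_y\E^y,\qquad\E^y=\bigoplus_{x\le y}\F_x\otimes\Lambda_{y-x}\otimes1_yB,
$$
graded by the parity of $y-x$. The algebra $B$ acts on each $\E^y$ by compact operators. By a \emph{block} of an operator on $\E$ we mean its restriction to $H_{x-a}\otimes\Lambda_{y-x}\otimes1_yB$. We write $T\equiv T'$ if $T-T'$ is compact on every $1_a\E$. For operators that change $a$, $x$ and $y$ by bounded amounts, this means that for each $a$ the blocks of $T-T'$ tend to zero as $y\to\infty$, uniformly in $x$.

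Let $F_1$ be the operator on $\E$ induced by that of $\kappa$. It preserves $y$, and $1-F_1^2$ is the projection $\Pi_0$ onto the part with $a=x=y$. The operator of $\kappa^!$ commutes with the projections $1_x$, so it gives a connection $F_2=w+w^*$. Here $w$ lowers $y$ by one and is the phase of
$$
(-1)^x\,1\otimes1\otimes f_{l+1}\colon H_n\otimes\Lambda_k\otimes H_l\to H_n\otimes\Lambda_{k-1}\otimes H_{l+1}.
$$
The operator $w$ commutes with the left action of $B$, and $\ker F_2$ is the part with $x=y=z$.

We now construct a substitute for $F_1$. The fibres of $\ker w$ are sums of the spaces $H_n\otimes Z_{k,l}$. Let $\Phi_0$ be the operator $\sgn(d+d^*)$ of these complexes, extended by zero to $\E$, and put
$$
\Phi=\Phi_0-w^*\Phi_0w.
$$
Since $w\Phi_0=0$ and $ww^*\Phi_0=\Phi_0$, the operator $\Phi$ anticommutes with $F_2$.

For $y\in\Z$, let $J_y\colon B\to\F_y\otimes1_yB\subset\E^y$ be the adjoint of the face map, and put $J_{y+1/2}=w^*J_y$. For $s\in\frac12\Z$, the map $J_s$ is isometric on the fibres with $a\le s\le z$ and vanishes on the others. The ranges of these maps are mutually orthogonal. By the description of the kernel of $d+d^*$,
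$$
1-\Phi^2=\Pi:=\sum_{s\in\frac12\Z}J_sJ_s^*.
$$
Finally, put
$$
\Gamma=\sum_{y\in\Z}(J_yJ_{y-1/2}^*+J_{y-1/2}J_y^*),\qquad\tilde F_1=\Phi+\Gamma.
$$
Like $F_1$, the operator $\tilde F_1$ is odd and self-adjoint, preserves $y$, and has square $1-\Pi_0$.

\begin{lemma}\label{lem:blocks}
\textup{(i)} For fixed $a$, we have $\|[J_s,S_{i,a}]\|=O(s^{-1/2})$ as $s\to\infty$. The blocks of the commutators of $S_{i,a}$ with $F_1$, $\Phi$, $\Pi$ and $\Gamma$ are $O(x^{-1/2})$ as $x\to\infty$, uniformly in $y$.

\textup{(ii)} For fixed $a$ and $x$, the blocks of $F_1F_2+F_2F_1$ and $F_1-\tilde F_1$ tend to zero as $y\to\infty$.
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:comm} and \eqref{eq:Koszul-comm}, since $w$ commutes with $B$ and preserves $x$.

For (ii), write $\approx$ for equality in the stated limit. For fixed $a$ and $x$, the operators $d$, $d^*$ and $F_1$ are given by finite matrices over $B^!$, and they change $x$ by one. Since the operator of $\kappa^!$ has compact commutators with $B^!$, they anticommute with $w$ and $w^*$ in the limit. This proves the first assertion.

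It also shows that $d^*$ commutes in the limit with the projection $q=1-w^*w$ onto $\ker w$. So the inclusion $\ker w\to\E$ intertwines the two operators $d+d^*$ in the limit. Their spectral gaps are bounded below in terms of $x-a$ alone, so $F_1q\approx\Phi_0$ by Lemma~\ref{lem:phase}. Therefore
$$
F_1=F_1q+F_1w^*w\approx F_1q-w^*F_1qw\approx\Phi.
$$
It remains to note that the blocks of $\Gamma$ vanish for $y>x+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Koszul}]
We show that $\kappa\otimes\kappa^!=1+\rho$ with $\rho^2=0$.

\smallskip

\emph{Step 1.} Choose a nondecreasing function $r\colon\Z\to[1,\infty)$ such that $r(y+1)\le r(y)+1$, and $r(y)\to\infty$, $r(y)=o(y)$ as $y\to\infty$. Let it grow so slowly that the convergence in Lemma~\ref{lem:blocks}(ii) is uniform over $|a|,|x|\le3r(y)$. Fix a continuous function $\omega\colon\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Define multiplication operators
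$$
\mu=\omega(x/r(y)),\qquad\nu=(1-\mu^2)^{1/2}.
$$
They commute with $B$. Up to $\equiv$ they also commute with $F_1$, $\tilde F_1$ and $F_2$. By Lemma~\ref{lem:blocks},
$$
\mu[F_1,S_{i,a}]\equiv\mu[\tilde F_1,S_{i,a}]\equiv\nu(F_1F_2+F_2F_1)\equiv\nu(F_1-\tilde F_1)\equiv0.
$$
We also have $\Pi_0\equiv\nu(1-F_2^2)\equiv0$. Therefore each of the operators
$$
F=\mu F_1+\nu F_2,\qquad\tilde F=\mu\tilde F_1+\nu F_2
$$
makes $\E$ a Kasparov module. For fixed $a$ and $x$, the blocks of $F$ and $F^*$ agree with those of $F_2$ for large $y$, so $F$ is a connection. Moreover, $F_1F+FF_1\equiv2\mu\ge0$. Hence $[\E,F]=\kappa\otimes\kappa^!$.

\smallskip

\emph{Step 2.} We show that $[\E,\tilde F]=1_B$. Let $B^-$ be the bimodule $B$ placed in odd degree. The fibre of $\Pi\E\oplus B^-$ at $(a,z)$ consists of copies of $H_{z-a}$: one for each $s\in\frac12\Z$ with $a\le s\le z$, and one extra copy coming from $B^-$.

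For an integer $t\ge1$, let $\tau$ be the point of $[a,z]$ closest to $t$. Let $\Gamma_t$ be the odd symmetry of $\Pi\E\oplus B^-$ that exchanges the extra copy with the copy $\tau$, the copy $y$ with $y+\frac12$ for integers $y<\tau$, and the copy $y$ with $y-\frac12$ for integers $y>\tau$. It is adjointable, because $B=B_{<t}\oplus B_{\ge t}$.

The operators $\Gamma_t$ and $\Gamma_{t+1}$ differ only on the fibres with $a\le t<z$. There they differ only in how the copies $t$ and $t+1$ are matched with the extra copy and the copy $t+\frac12$. Joining the two matchings by a fixed path in $U(2)$, we define $\Gamma_t$ for all real $t\ge1$.

Define $\mu_t$ and $\nu_t$ as before, with $r(y)$ replaced by $\max\{r(y),t\}$. On $\E\oplus B^-$, put
$$
F^{(t)}=\mu_t\Phi+\nu_tF_2(1-\Pi)+\Gamma_t.
$$
This is a norm continuous path, and $F^{(t)}\equiv\tilde F\oplus0$ for every $t$. On $(1-\Pi)\E$ the operators $\Phi$ and $F_2$ are anticommuting symmetries, and their commutators with $\mu_t$ and $\nu_t$ tend to zero in norm as $t\to\infty$. So $(F^{(t)})^2-1$ and $F^{(t)}-F^{(t)*}$ tend to zero in norm.

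We also have $\|[F^{(t)},S_{i,a}]\|\to0$. Indeed, $F_2$ commutes with $B$, and
$$
F^{(t)}-F_2=\mu_t\Phi+(\nu_t-1)F_2(1-\Pi)+(\Gamma_t-F_2\Pi).
$$
The first two terms are supported on $x\ge t-1$. On the fibres with $z>t$, the third involves only the maps $J_s$ with $s\ge t-1$. So Lemma~\ref{lem:blocks}(i) applies. On the fibres with $z\le t$, the third term is the identification of the extra copy of $H_{z-a}$ with $H_{z-a}\otimes\Lambda_0\otimes H_0$, which commutes with $B$.

It follows that $\bigoplus_{n\ge1}F^{(n+u)}$, $0\le u\le1$, is a homotopy of Kasparov modules between $\bigoplus_{n\ge1}F^{(n)}$ and $\bigoplus_{n\ge2}F^{(n)}$. Hence the class of $F^{(1)}$, which is $[\E,\tilde F]-1_B$, is zero.

\smallskip

\emph{Step 3.} By Step~1,
$$
\tilde FF\equiv\mu^2\tilde F_1F_1+\nu^2\equiv\tilde F_1F_1.
$$
Composition of Fredholm operators corresponds to addition of their classes. So $\rho=[\E,F]-[\E,\tilde F]$ is represented by the unitary $U=\tilde F_1F_1+\Pi_0$, viewed as an operator between two copies of the even part $\E_+$. We have $U=\bigoplus_yU_y$, where $U_y$ acts on $\E^y_+$ and commutes with the projections $1_a$. The commutator of $U_y$ with any element of $B$ tends to zero as $y\to\infty$.

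Write $\rho=\tilde\rho\otimes\nabla$. Here $\tilde\rho\in KK^G(B,c_0(\Z)\otimes B)$ is obtained by viewing $\E^y_+$ as a module over the $y$th copy of $B$, and $\nabla\in KK^G(c_0(\Z)\otimes B,B)$ is the summation class. The product $\nabla\otimes\rho$ is represented by a direct sum of copies of the module defining $\rho$, one for each $y$. Given any integers $Y(y)$, we may discard the summands $\E^{y'}_+$ with $y'<Y(y)$ from the $y$th copy. Indeed, $c_0(\Z)\otimes B$ acts by compact operators on the discarded part, whose even and odd halves coincide.

Now $\E^y_+=M_y\otimes1_yB$ for a Hilbert space $M_y$, and $B$ acts only on $M_y$. So $\rho^2$ is carried by four copies of
$$
\bigoplus_y\ \bigoplus_{y'\ge Y(y)}M_y\otimes1_y\E^{y'}_+.
$$
The unitary $U'=\bigoplus1\otimes U_{y'}$ defines a connection, and it commutes with $B$. Each $1_aU_y$ is a finite matrix over $1_yB1_y$, so its commutator with $1\otimes U_{y'}$ tends to zero as $y'\to\infty$. Choose $Y(y)$ so that this commutator has norm at most $(1+|y|)^{-1}$ whenever $|a|\le|y|$ and $y'\ge Y(y)$. Then $[U\otimes1,U']1_a$ is compact for every $a$. Hence the degenerate module defined by $U'$ satisfies the positivity condition for the Kasparov product. Thus $\rho^2=0$.

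\smallskip

We conclude that $\kappa\otimes\kappa^!$ is invertible. By symmetry so is $\kappa^!\otimes\kappa$, and hence so is $\kappa$. The map $v$ identifies $K_*(c_0(\Z))$ with $K_*(\K(\F^!)\rtimes\T)$, and $i_*$ is injective by the proof of Corollary~\ref{cor:iff}. The last assertion of the theorem now follows from the six-term exact sequence for $\OO_{\HH^!}\rtimes\T$.
\end{proof}

\bigskip

\appendix

\section{Optimality of the bound \texorpdfstring{$1/2$}{1/2}}\label{app}

Fix $0<q<1$, and let $\HH$ be the quadratic system in three variables with relations
$$
YX=0,\qquad XZ=qZX,\qquad ZY=qYZ.
$$

\begin{proposition}
The system $\HH$ is Koszul of global dimension three, and $\theta_2=(1+q^2)^{-1}$. The group $K_0(\TT_\HH)$ surjects onto $\Z^2$, so $\TT_\HH$ is not $KK$-equivalent to $\C$.
\end{proposition}

\begin{proof}
For a word $u$, let $s(u)$ be the sum, over all letters $Z$ in $u$, of the number of $X$'s minus the number of $Y$'s to the left of that letter. The Fock space has the orthogonal basis
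$$
\psi_{ijk}=\sum_uq^{s(u)}u,\qquad i,j,k\ge0,
$$
where $u$ runs over the words obtained by inserting $k$ letters $Z$ into $X^iY^j$. By counting dimensions we see that the monomials $X^iY^jZ^k$ form a basis of $A$. So $A$ is a PBW algebra with Hilbert series $(1-t)^{-3}$. Hence it is Koszul of global dimension three, see \cite[Chapter~4]{PP}.

To compute $\theta_2$, decompose $V^{\otimes3}$ according to the word that remains after deleting the letters $Z$. If this word has length $0$ or $3$, then $e_1$ and $e_2$ commute on the summand. On the other summands, either $e_1$ and $e_2$ or their complements have rank one. The cosine is $(1+q^2)^{-1}$ for the words $XY$ and $YX$, and it is $q(1+q^2)^{-1}$ for the rest.

\smallskip

Put $\lambda=q^2$. Then $\|\psi_{ijk}\|^2=h_k(w_{ij})$, where $h_k$ now denotes the complete symmetric polynomial and
$$
w_{ij}=(1,\lambda,\dots,\lambda^i,\lambda^{i-1},\dots,\lambda^{i-j}).
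$$
We have $S_Z^*\psi_{ijk}=\psi_{i,j,k-1}$ and $S_X^*\psi_{ijk}=q^k\psi_{i-1,j,k}$, where vectors with a negative index are zero. Both $S_Y$ and $S_Y^*$ vanish on $\psi_{ijk}$ for $i\ge1$. Let $\hat\psi_{ijk}$ be the normalized vectors. The two sequences
$$
n^{-1/2}\sum_{k=n+1}^{2n}\hat\psi_{1,0,k}\qquad\text{and}\qquad n^{-1/2}\sum_{i=1}^n\hat\psi_{i,2n,0}
$$
are approximate joint eigenvectors of the generators and their adjoints. For the first we use that $h_k(1,\lambda)$ converges and $q^k\to0$. For the second we use that $\|S_Z\hat\psi_{i,2n,0}\|^2\le\lambda^n$. We obtain two characters of $\TT_\HH$, which send $(S_X,S_Y,S_Z)$ to $(0,0,1)$ and to $(1,0,0)$.

\smallskip

We claim that $S_Z^*S_Z$ has countable spectrum. This operator is diagonal, with eigenvalues $h_k(w_{ij})/h_{k+1}(w_{ij})$. Let $M=\max\{1,\lambda^{i-j}\}$ be the largest entry of $w_{ij}$, and let $p_r$ be the power sums of $w_{ij}$. Then $p_1\le2M/(1-\lambda)$ and $p_{r+1}\le Mp_r$. Newton's identity $kh_k=\sum_{r=1}^kp_rh_{k-r}$ gives $(k+1)h_{k+1}\le(p_1+kM)h_k$. Therefore
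$$
M\le\frac{h_{k+1}}{h_k}\le M\Big(1+\frac2{(1-\lambda)(k+1)}\Big).
$$
Consider a sequence of distinct triples $(i,j,k)$ along which the eigenvalues have a nonzero limit. Then $M$ is bounded, and after passing to a subsequence it is constant. If $k$ is unbounded, the limit is $M^{-1}$, which is a power of $\lambda$. Otherwise we may assume that $k$ is constant, $i\to\infty$ and $i-j\to s\in\Z\cup\{+\infty\}$. The power sums then converge, and the limit of the eigenvalues depends only on $k$ and $s$. This proves the claim.

Choose $t\in(0,1)$ outside the spectrum. The spectral projection of $S_Z^*S_Z$ for $[t,1]$ belongs to $\TT_\HH$, and our two characters take the values $1$ and $0$ on it. Since both are unital, they define a surjection $K_0(\TT_\HH)\to\Z^2$.
\end{proof}

\bigskip

\end{document}
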